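\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Lm}{\Lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\begin{center}
{\Large\bf Convergent iterative procedure for quantum gases with nonintegrable interaction potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bose and Fermi gases are considered whose pair potential is nonintegrable at both ends: it has a hard or Lennard-Jones core and an unscreened dipolar tail. A sequence of approximations for the temperature Green function and the pressure is constructed. Each approximation is a finite sum of absolutely convergent few-particle integrals and contains no smoothing parameter. It is proved that, at any positive temperature and sufficiently small fugacity, the sequence converges geometrically to the exact thermodynamic limit. The bounds are uniform in the volume and in the screening length. The dipoles may be fully polarized and arbitrarily strong. Convergence of the virial series and exponential decay of the one-particle density matrix follow.
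\end{abstract}

\section{Introduction}

A pair potential can fail to be integrable because of its core or because of its tail. For dipolar atoms and molecules both happen. Yukalov \cite{Yukalov} proposed an iterative procedure for Green functions in which the potential always appears multiplied by a smoothing function, so that every step is finite. That procedure is treated as asymptotic, and no error bound is given. For dipolar forces the smoothing function contains a screening factor $e^{-\kappa r}$, and the approximations depend on $\kappa$.

Convergent expansions for continuum quantum gases go back to Ginibre \cite{Ginibre}. They admit hard cores, but they require an integrable tail, as do later treatments \cite{PU,GSS}. For dipolar matter, the existence of the limiting free energy is known under suitable conditions \cite{FP,BGW}, and second virial coefficients of trapped gases have been calculated \cite{DB}. Analyticity at small activity has been proved by renormalization group methods for classical dipole gases, on a lattice or with a regularized interaction, in which opposite orientations have equal weights \cite{GK,BY,Dimock}. To our knowledge, no convergent expansion has been available for a continuum quantum gas with an unscreened $1/r^3$ tail.

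The aim of this paper is to give such an expansion. It replaces finiteness of each step by convergence to the exact Green function, with an error bound and without smoothing. It also removes the integrability condition from Ginibre's result for the pressure and the one-particle density matrix, for all tails of dipolar type. The result concerns equilibrium states in periodic boxes at small fugacity. The nonequilibrium systems covered formally in \cite{Yukalov} are not treated.

The proof represents the time-averaged part of the tail by a Gaussian field and controls the remainder by the repulsion of the core. The field is then integrated out scale by scale. This last part follows the strategy of Brydges and Yau \cite{BY} and Brydges \cite{Brydges}, from which we take tree weights, finite-range fields, large-field regulators, the redistribution of local terms, and the tuning of the covariance. Perturbations that are not even in the field were treated for lattice gradient models in \cite{AKM}. Those theorems do not cover our model, so all the multiscale estimates are proved here.

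We use units with $\hbar=k_B=1$. Upper signs refer to bosons and lower signs to fermions.

\section{Problems with nonintegrable tails}

{\bf A. Interaction potentials}

\vskip 2mm

We consider spinless particles of mass $m$ in three dimensions, with the potential
\be\label{V}
V=v+D,\qquad D(x)=\Theta(|x|)\,\frac{\Omega(x/|x|)}{|x|^3},\qquad \int_{S^2}\Omega=0 .
\ee
The function $\Omega$ is real, smooth and even. The function $\Theta$ is smooth, vanishes near zero, and equals one for $|x|\ge1$. The part $v$ is even and measurable, may take the value $+\infty$, and satisfies, for some $0<\eta\le1/2$,
\be\label{v}
\inf v>-\infty,\qquad \lim_{x\to0}|x|^3v(x)=+\infty,\qquad |v(x)|\le c|x|^{-3-2\eta}\quad(|x|\ge1).
\ee

To include screening, we put $D_\kappa(x)=s(\kappa|x|)D(x)$ for $0\le\kappa\le1$. Here $s$ is real and smooth on $[0,\infty)$, decreases rapidly with all its derivatives, and has $s(0)=1$. An example is $s(r)=e^{-r}$. The unscreened case $\kappa=0$ is allowed throughout.

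\vskip 2mm
{\bf B. Fourier transform}
\vskip 2mm

Fix a smooth radial function $\chi_0\ge0$, equal to one near the origin and supported in $|x|\le1/4$. The partition of unity generated by $\chi_0(2^{-j}x)$ gives
\be\label{atoms}
D_\kappa(x)=\sum_{j\ge0}2^{-3j}u_j(2^{-j}x).
\ee
The $u_j$ are supported in $|x|\le1/4$ and have zero integral. Each of their derivatives is bounded uniformly in $j$ and $\kappa$. Summing $\hat u_j(2^jp)$, we get, for all $\alpha$ and $n$,
\be\label{symbol}
|\partial^\alpha\hat D_\kappa(p)|\le c_{\alpha n}|p|^{-|\alpha|}(1+|p|)^{-n}\qquad(p\ne0).
\ee

Let $\Lm$ be a cubic torus of side $\ell$, on which $|x|$ means the distance from the origin. We define $v$ on $\Lm$ by the nearest image, and the tail by
\[
D_\Lm(x)=|\Lm|^{-1}\sum_{p\ne0}\hat D_\kappa(p)e^{ip\cdot x}.
\]
For $\kappa>0$ this is the sum of $D_\kappa$ over periodic images. In the fundamental cube, the terms of (\ref{atoms}) with $2^j\le\ell$ have no images. Estimating the other terms by their Fourier series gives $|\partial^\alpha(D_\Lm-D_\kappa)|\le c\ell^{-3-|\alpha|}$ for $|\alpha|\le1$. Hence
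\be\label{Dbounds}
|D_\Lm(x)|\le\frac{c}{(1+|x|)^3},\qquad|\nabla D_\Lm(x)|\le\frac{c}{(1+|x|)^4},\qquad\int_\Lm D_\Lm=0 .
\ee
Also, $D_\Lm\to D$ locally uniformly as $\ell\to\infty$ and $\kappa\to0$.

\vskip 2mm
{\bf C. Green function}
\vskip 2mm

The Hamiltonian is
\[
H=-\sum_i\frac{\nabla_i^2}{2m}+\sum_{i<j}v(x_i-x_j)+\frac12\sum_{i,j}D_\Lm(x_i-x_j).
\]
The terms with $i=j$ describe the interaction of a particle with its images. At each particle number, $e^{-\tau H}$ is defined as the limit obtained by truncating $v$ at a height that tends to infinity.

Let $\beta=1/T$, let $z=e^{\beta\mu}$, and let $Z$ be the grand partition function. For $0<\tau\le\beta$ the temperature Green function is
\be\label{G}
G_\Lm(x,\tau)=\frac1Z\,{\rm Tr}\left[e^{-(\beta-\tau)(H-\mu\hat N)}\psi(x)e^{-\tau(H-\mu\hat N)}\psi^\dagger(0)\right]\equiv z^{\tau/\beta}\cG_\Lm(x,\tau;z).
\ee
Both $Z$ and $Z\cG_\Lm$ are power series in $z$, which defines them for complex $z$.

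The usual convergence criteria \cite{Ginibre,PU} involve $\int|D_\kappa|$, which grows as $\ln(1/\kappa)$. The fugacity range that they guarantee therefore shrinks to zero when the screening is removed. The cancellation in (\ref{V}) has to be used, uniformly in the order of the expansion.

\section{Iterative procedure for Green functions}

Let $W^t_{y,y'}$ be the unnormalized Brownian bridge measure of $-\nabla^2/2m$. A trajectory $\gamma$ is either a loop or an open path. These have the respective measures
\[
\nu_0=\sum_{j\ge1}\frac{(\pm1)^{j-1}z^j}{j}\int dy\,W^{j\beta}_{y,y},\qquad
\nu_1=\sum_{j\ge0}(\pm z)^j\,W^{\tau+j\beta}_{0,x}.
\]
Cut $\gamma$ into segments at the multiples of $\beta$. For $0\le t<\beta$, let $\gamma_t$ be the sum of unit point masses at the positions of these segments at time $t$. We write $(\rho,f\rho')=\iint f(x-x')\rho(dx)\rho'(dx')$. The energies of trajectories are
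\[
h(\gamma)=\int_0^\beta\Big[\sum_{\text{pairs in }\gamma_t}v+\frac12(\gamma_t,D_\Lm\gamma_t)\Big]dt,\qquad
h(\gamma,\gamma')=\int_0^\beta\big(\gamma_t,(v+D_\Lm)\gamma_t'\big)\,dt .
\]
The Feynman--Kac representation \cite{Ginibre} reads
\be\label{FK}
Z=\sum_{r\ge0}\frac1{r!}\int\prod_{i=1}^r\nu_0(d\gamma_i)\,\exp\Big\{-\sum_ih(\gamma_i)-\sum_{i<j}h(\gamma_i,\gamma_j)\Big\}.
\ee
The product $Z\cG_\Lm$ is given by the same expression with one additional trajectory $\gamma_0$, integrated with $\nu_1$.

Let $y$ be the starting point of $\gamma$, and let $\bar n$ be its duration divided by $\beta$. We split the Mayer function into a dipolar line and a correlated line:
\be\label{split}
e^{-h(\gamma,\gamma')}-1=f_D+f_c,\qquad f_D=-\beta\,\bar n\,\bar n'D_\Lm(y-y').
\ee
A bridge of a connected graph is a line whose removal disconnects the graph. Call a connected graph with lines of these two kinds \emph{admissible} if none of its dipolar lines is a bridge.

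Now take the infinite space, with the bare $D$ in place of $D_\Lm$. Define $g_n(x,\tau)$ as the coefficient of $z^n$ in
\be\label{coef}
\sum_{r\ge0}\frac1{r!}\int\nu_1(d\gamma_0)\prod_{i=1}^r\nu_0(d\gamma_i)\prod_{i=0}^re^{-h(\gamma_i)}\sum_{\substack{\text{admissible graphs}\\ \text{on }\{0,\dots,r\}}}\ \prod_{\text{lines}}f .
\ee
Define $b_n$ in the same way, with $1/(r+1)!$ in place of $1/r!$ and with $\gamma_0$ a loop starting at the origin. The iterative procedure is
\be\label{iter}
\cG_n=\cG_{n-1}+g_nz^n,\qquad \cG_{-1}=0 .
\ee
Its $n$-th step involves at most $n+1$ particles. The initial term $g_0$ is the free heat kernel, and
\[
g_1=\pm\int W^{\tau+\beta}_{0,x}(d\gamma)\,e^{-h(\gamma)}+\int W^\tau_{0,x}(d\gamma)\int dy\int W^\beta_{y,y}(d\gamma')\,f_c(\gamma,\gamma').
\]
Put
\[
Q(x,\tau)=\tau^{-3/2}e^{-m|x|^2/4\tau}+e^{-|x|}.
\]

\vskip 2mm
\noindent{\bf Theorem.} {\it Assume (\ref{V}) and (\ref{v}), and let $\beta>0$. There are positive constants $z_0$, $\ell_0$ and $c$, independent of $\ell$, $\kappa$, $x$ and $\tau$, with the following properties.

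(i) For $\ell\ge\ell_0$, $0\le\kappa\le1$ and complex $|z|\le z_0$,
\[
Z\ne0,\qquad|\ln Z|\le c|\Lm|,\qquad|\cG_\Lm(x,\tau;z)|\le c\,Q(x,\tau).
\]

(ii) All the integrals defining $g_n$ and $b_n$ converge absolutely. For $|z|<z_0$, as $\ell\to\infty$ and $\kappa\to0$, jointly or in either order,
\[
|\Lm|^{-1}\ln Z\to\beta P=\sum_{n\ge1}b_nz^n,\qquad\cG_\Lm\to\cG=\sum_{n\ge0}g_nz^n .
\]
In particular, the limits do not depend on the screening function.

(iii) For $|z|<z_0$, the procedure (\ref{iter}) converges geometrically:}
\be\label{rate}
|\cG-\cG_n|\le c\,Q(x,\tau)\,\frac{(|z|/z_0)^{n+1}}{1-|z|/z_0}.
\ee

The proof occupies Sections 4--7. Its parameters are fixed in this order: a large power of four $L$, depending only on $\eta$; a small $g\le1/2$; a small $\ep$; and finally $z_0$. Constants $c_0$ depend at most on $\eta$. Constants $c$ may also depend on $L$ and on the model, but not on $\ell$, $\kappa$, the scale $k$, $g$ or $\ep$, unless stated otherwise.

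We may assume that $\ell=L^N$ with $N\ge1$. Indeed, any $\ell\ge L$ takes this form after the unit of length is multiplied by a factor in $[1,L)$, and such a change affects only the constants $c$.

\section{Separation of short-range correlations}

{\bf A. Polymers and norms}
\vskip 2mm

Divide $\Lm$ into cubes of side $L^k$, called $k$-blocks. A $k$-polymer $X$ is any nonempty union of $|X|$ such blocks; it need not be connected. Two sets \emph{touch} if their closures intersect.

Let $d(B,B')$ be the maximum-norm distance between block centers in units of $L^k$, with $d(B,B)=1$. We define
\[
A(X)=e^{|X|}\min_T\prod_{BB'\in T}d(B,B')^\eta ,
\]
where $T$ runs over the spanning trees on the blocks of $X$. If $X$ and $Y$ touch, then $A(X\cup Y)\le A(X)A(Y)$.

For complex fields $\vp\in H^5(\Lm)$, put
\[
\|\vp\|^2_{k,X}=\sum_{|\alpha|\le5}L^{2k|\alpha|}\int_X|\partial^\alpha\vp|^2,\qquad g_k=(2-2^{-k})g .
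\]
An activity on scale $k$ is a family of entire functions $K(X,\vp)$. Each depends only on $\vp|_X$, and the family is covariant under translations by $L^k\mathbb Z^3$. Its norm is
\[
\|K\|_k=\sum_{X\supset B}A(X)K_*(X),\qquad K_*(X)=\sup_\vp|K(X,\vp)|\,e^{-g_k\|\vp\|_{k,X}^2},
\]
where $B$ is any fixed $k$-block. We denote by $\cZ[K](\vp)$ the sum of $\prod_iK(X_i,\vp)$ over all families of mutually non-touching polymers, including the empty family.

\vskip 2mm
{\bf B. Static part of the tail}
\vskip 2mm

Put $\bar\gamma=\beta^{-1}\int_0^\beta\gamma_t\,dt$ and $C=\beta D_\Lm$. Then
\[
\int_0^\beta(\gamma_t,D_\Lm\gamma'_t)\,dt=(\bar\gamma,C\bar\gamma')+w(\gamma,\gamma'),\qquad
w(\gamma,\gamma')=\int_0^\beta\big(\gamma_t-\bar\gamma,D_\Lm(\gamma'_t-\bar\gamma')\big)\,dt .
\]
For a configuration $\bg=(\gamma_1,\dots,\gamma_r)$, write $\bar{\bg}=\sum_i\bar\gamma_i$ and
\[
U(\bg)=\int_0^\beta\sum_{\text{pairs}}v\;dt+\frac12{\sum_{i,j}}'\,w(\gamma_i,\gamma_j).
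\]
The prime means that pairs of distinct open paths are omitted.

Let $\nu$ be $\nu_0$ plus $\lambda$ times the integral of $\nu_1$ over all translations, and set
\be\label{Zl}
Z(z,\lambda)=\sum_{r\ge0}\frac1{r!}\int\nu^r(d\bg)\,e^{-U(\bg)-(\bar{\bg},C\bar{\bg})/2}.
\ee
The omitted terms first appear at order $\lambda^2$. Therefore
\be\label{source}
Z(z,0)=Z,\qquad\partial_\lambda Z(z,0)=|\Lm|\,Z\,\cG_\Lm .
\ee
We also introduce the functional
\[
\Xi(\vp)=\sum_{r\ge0}\frac1{r!}\int\nu^r(d\bg)\,e^{-U(\bg)+i\vp(\bar{\bg})},\qquad\vp(\rho)=\int\vp\,d\rho .
\]

\vskip 2mm
\noindent{\bf Lemma 1.} {\it For any $g,\ep>0$ there are $z_0,\lambda_0>0$ with the following property. If $|z|<2z_0$ and $|\lambda|Q(x,\tau)<2\lambda_0$, then $\Xi=\cZ[K_0]$ with $\|K_0\|_0\le\ep$, and $|Z(z,\lambda)|\le e^{\ep|\Lm|}$.}
\vskip 2mm

\noindent{\it Proof.} For a unit block $B$, let $m_B(\bg)$ be the number of segments visiting $B$, and put $|\bg|=\sum_Bm_B(\bg)$. Let $X(\bg)$ be the union of the visited blocks. Let $n_B(t)$ be the number of particles in $B$ at time $t$, and put
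\[
S(\bg)=\frac1\beta\int_0^\beta\sum_Bn_B(t)^2\,dt .
\]

{\it Stability.} For a signed measure, put $[\rho]^2=\sum_B|\rho|(B)^2$. The Sobolev inequality gives $|\vp(\rho)|\le c[\rho]\,\|\vp\|_{H^2}$, where the norm is taken over the blocks carrying $\rho$. With (\ref{symbol}), this implies $|(\rho,D_\Lm\rho')|\le c[\rho][\rho']$. Since $[\bar{\bg}]^2\le S$, we find
\be\label{L2}
|e^{i\vp(\bar{\bg})}|\le e^{g\|\vp\|^2_{0,X(\bg)}+cS/g},\qquad|(\bar{\bg},C\bar{\bg})|\le cS,\qquad\Big|{\sum}'w\Big|\le cS .
\ee
For the last bound, write the primed sum as the full sum, minus the full sum over open paths, plus the diagonal terms of the open paths. Then use $\sum_iS(\gamma_i)\le S(\bg)$.

Next comes the standard stability argument for a nonintegrable core \cite{Ruelle}. Divide each block into small cubes of side $a$, with occupation numbers $n_\Delta$. By (\ref{v}), pairs in one small cube have $v\ge2M'a^{-3}$, where $M'\to\infty$ as $a\to0$. As $\sum n_\Delta^2\ge a^3\sum n_B^2$, these pairs contribute at least $M'\sum n_B^2-M'a^{-3}\sum n_B$. All other pairs contribute at least $-c\sum n_B^2$. Thus for every $M$ there is a constant $b$ such that
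\be\label{super}
U(\bg)\ge MS(\bg)-b|\bg| .
\ee
Taking $M$ large makes all the series above absolutely convergent whenever
\[
\ep'\equiv\int_{X(\gamma)\supset B}e^{(b+4)|\gamma|}\,|\nu|(d\gamma)
\]
is finite. It also gives $|Z(z,\lambda)|\le e^{\ep'|\Lm|}$.

{\it Clusters.} Join two trajectories if their sets $X(\gamma)$ touch. Call the connected components of a configuration clusters. Let $U(\bc,\bc')$ be the sum of the terms of $U$ that couple two non-touching clusters. We claim that
\be\label{Ucc}
|U(\bc,\bc')|\le c\sum_{B,B'}m_B(\bc)\,m_{B'}(\bc')\,d(B,B')^{-3-2\eta}.
\ee
For $v$ this follows from (\ref{v}). In each term $w(\gamma,\gamma')$, one trajectory, say $\gamma$, is a loop. Then $\gamma_t-\bar\gamma$ is an average of sums of differences of two unit masses, one difference for each segment. The two points can be joined within the blocks visited by that segment, passing through each block at most once. Integrating the bound (\ref{Dbounds}) for $\nabla D_\Lm$ along this line proves (\ref{Ucc}).

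For mutually non-touching clusters, $S$ is additive. Hence (\ref{v}) and (\ref{L2}) give
\[
\sum_{i<j}U(\bc_i,\bc_j)\ge-c\sum_iS(\bc_i),
\]
and the same holds for every subfamily.

Expand $\prod_{i<j}e^{-U(\bc_i,\bc_j)}$ in Mayer graphs whose vertices are clusters. Let $K_0(X,\vp)$ collect the connected graphs whose clusters have union $X$. Then $\Xi=\cZ[K_0]$.

Apply the tree inequality (\ref{treegraph}) of Appendix A. Choose $M$, depending on $g$, so that (\ref{super}) absorbs the resulting factors $e^{cS}$ and the factors $e^{cS/g}$ from (\ref{L2}). Apart from $e^{g\|\vp\|^2_{0,X}}$, each cluster then contributes $e^{b|\bc|}$, and each tree line contributes $|U(\bc,\bc')|$.

The weight $A(X)$ costs at most $e^{|\bc|}$ per cluster, and the $\eta$-th power of the distance between clusters per line. The lines are therefore bounded by
\[
t(\bc,\bc')=c\sum_{B,B'}m_B(\bc)\,m_{B'}(\bc')\,d(B,B')^{-3-\eta}.
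\]

{\it Summation.} Let $d\bc$ be the measure $\sum_r|\nu|^r/r!$ restricted to clusters. Apply (\ref{treesum}) to trajectories, with the kernel equal to the indicator of touching. For $27\ep'\le1$ this gives
\[
\int_{X(\bc)\supset B}e^{(b+3)|\bc|}\,d\bc\le\ep' .
\]
Consequently $\int t(\bc,\bc')e^{(b+2)|\bc'|}d\bc'\le c\ep'|\bc|$. A second application of (\ref{treesum}) gives $\|K_0\|_0\le\ep'$ when $\ep'$ is small.

By Appendix B, $\ep'\le c_b(|z|+|\lambda|Q)$ for small $|z|$. This proves the lemma. $\Box$

\section{Decomposition of the dressed potential}

For a small complex number $\sigma$, to be chosen later, define the dressed potential by
\[
\hat\Gamma(p)=\frac{\beta\hat D_\kappa(p)}{1+\sigma\beta\hat D_\kappa(p)} .
\]
It is even and satisfies (\ref{symbol}) uniformly in $\sigma$. For a multiplier obeying these bounds, the kernel on $\mathbb R^3$ is smooth and satisfies $|\partial^\alpha\Gamma(x)|\le c_\alpha(1+|x|)^{-3-|\alpha|}$ (see \cite{Stein}, Ch.~VI, \S4.4).

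Put
\[
\Gamma_{\le n}(x)=\big[\Gamma(x)-2^{-3n}e_n\big]\chi_0(2^{-n}x),\qquad\Gamma_{\le-1}=0,
\]
where $e_n$ is chosen so that the integral vanishes. Parseval's identity gives $|e_n|\le c$, and $\hat\Gamma_{\le n}(p)\to\hat\Gamma(p)$ for $p\ne0$. The differences have the form
\[
\Gamma_{\le n}(x)-\Gamma_{\le n-1}(x)=2^{-3n}\tilde u_n(2^{-n}x).
\]
The $\tilde u_n$ are even, have zero integral, are supported in $|x|\le1/4$, and have uniformly bounded derivatives. Their Fourier transforms are therefore bounded by $cp^2(1+p^2)^{-8}$.

Let $\Gamma_k$ be the periodized sum of the differences with $L^{k-1}<2^n\le L^k$. The term $n=0$ is included in $\Gamma_1$, and all terms with $2^n>L^N$ are included in $\Gamma_N$. For $k<N$, the kernel $\Gamma_k$ has range at most $L^k/4$.

There is a real even function $\Pi$, supported in $|x|\le1/4$, whose Fourier transform is bounded above and below by positive multiples of $p^2(1+p^2)^{-8}$. To obtain it, multiply the kernel of $(1-\nabla^2)^{-8}$ by a smooth, even, positive-definite function with this support, and apply $-\nabla^2$. Multiplying $\Pi$ by a large constant, we get
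\[
|\hat\Gamma_k(p)|\le\hat\Pi(L^kp)\qquad(1\le k\le N)
\]
on the dual lattice. For $k=N$ we have used that nonzero momenta satisfy $|p|\ge2\pi L^{-N}$.

Let $\zeta_1,\dots,\zeta_N$ be independent centered complex Gaussian fields. The real and imaginary parts of $\zeta_k$ have, in momentum space, the nonnegative covariance matrix
\[
\frac12\begin{pmatrix}\hat\Pi(L^kp)+{\rm Re}\,\hat\Gamma_k&{\rm Im}\,\hat\Gamma_k\\ {\rm Im}\,\hat\Gamma_k&\hat\Pi(L^kp)-{\rm Re}\,\hat\Gamma_k\end{pmatrix}.
\]
Then $\E\,\zeta_k(x)\zeta_k(y)=\Gamma_k(x-y)$ and $\int_\Lm\zeta_k=0$. The restrictions of $\zeta_k$ to non-touching $k$-polymers are independent.

For a $k$-polymer $X$, the quantity $\|\zeta_{k+1}\|_{k,X}^2$ is a nonnegative Gaussian quadratic form. Its trace is at most $c|X|$, and its eigenvalues are at most $c$. Thus
\be\label{moment}
\E\exp\big\{t\|\zeta_{k+1}\|^2_{k,X}\big\}\le e^{2ct|X|}\qquad(0\le t\le1/4c).
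\ee

Put $\vp=\sum_k\zeta_k$. Since $\sum_k(1+|p|)^{10}\hat\Pi(L^kp)\le c$, the same reasoning shows that $\exp\{t\|\vp\|_{0,\Lm}^2\}$ is integrable for small $t$. For small $\sigma$, we have
\[
\E\exp\Big\{\frac\sigma2\int_\Lm\vp^2+i\vp(\rho)\Big\}=\mathcal N\,e^{-(\rho,C\rho)/2},\qquad\mathcal N=\prod_{p\ne0}\big(1-\sigma\hat\Gamma(p)\big)^{-1/2}\ne0 .
\]
Indeed, the expansion in the coefficient of $\int\vp^2$ converges. Wick's rule involves only $\Gamma$, and $\Gamma(1-\sigma\Gamma)^{-1}=C$.

Introduce the local functionals
\[
\cV_k(X,\vp)=\int_X\Big(a_k\vp+\frac{\sigma_k}2\vp^2\Big),\qquad\sigma_0=\sigma .
\]
By Lemma 1 and Fubini's theorem, for any $a_0$,
\be\label{start}
\mathcal N\,Z(z,\lambda)=\E\left[e^{\cV_0(\Lm,\vp)}\cZ[K_0](\vp)\right].
\ee

\section{Iterative procedure over length scales}

Put $\ep_k=8^{-k}\ep$, $\delta_k=g_{k+1}-g_k=2^{-k-1}g$ and $R=\sqrt L$. In this section $0\le k<N$ and $\zeta=\zeta_{k+1}$.

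\vskip 2mm
\noindent{\bf Lemma 2.} {\it There is an absolute constant $c_*$ such that the following holds for suitable $L$, $g$ and $\ep$, independent of $k$ and $N$. Suppose that
\be\label{domain}
L^{3k/2}|a_k|+|\sigma_k|\le2c_*\ep_k
\ee
and $\|K_k\|_k\le\ep_k$. Then
\[
\E\left[e^{\cV_k(\Lm,\vp+\zeta)}\cZ[K_k](\vp+\zeta)\right]=\mathcal N_k\,e^{\cV_k(\Lm,\vp)+\int_\Lm(a_k'\vp+\sigma_k'\vp^2/2)}\,\cZ[K_{k+1}](\vp),
\]
where $\mathcal N_k\ne0$ is a constant, $\|K_{k+1}\|_{k+1}\le\ep_{k+1}$, and $L^{3k/2}|a_k'|+|\sigma_k'|\le c_*\ep_k$.}
\vskip 2mm

The proof takes five steps. We write $K=K_k$. The closure $\bar X$ of a $k$-polymer consists of the $(k+1)$-blocks containing blocks of $X$, together with all the $(k+1)$-blocks that touch them.

\vskip 2mm
{\bf A. Change of weights}
\vskip 2mm

Choose a minimizing tree for $A(X)$ and delete its lines with $d>R$. Let $q=q(X)$ be the number of the remaining components $X_i$. Each $\bar X_i$ is connected.

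The tree of $X_i$ can be traversed in fewer than $2|X_i|$ steps. Any $R$ consecutive steps stay in a set of diameter at most $R^2=L$, whose closure has at most $64$ blocks. Hence $|\bar X|\le64(q+2|X|/R)$.

A deleted line of length $d$ becomes, on the next scale, a line of length at most $1+d/L\le2d/R$. For large $L$ it follows that
\be\label{geom}
A(\bar X)e^{2|\bar X|}\le c_0\,(c_0R^{-\eta})^{q-1}e^{-|X|/2}A(X),\qquad c_0R^{-\eta}\le1 .
\ee

\vskip 2mm
{\bf B. Large fields}
\vskip 2mm

Let $\mathcal U$ be a $(k+1)$-polymer. Let $Y$ be empty or a $k$-polymer with $\bar Y\subset\mathcal U$. We claim that, for small $g$,
\be\label{reg}
\E\exp\left\{g_k\|\vp+\zeta\|^2_{k,Y}+\delta_k\|\vp\|^2_{k,\mathcal U}+\delta_k\|\zeta\|^2_{k,\mathcal U}\right\}\le2^{|\mathcal U|}e^{g_{k+1}\|\vp\|^2_{k+1,\mathcal U}}.
\ee

Let $Y'$ be the union of the $(k+1)$-blocks containing blocks of $Y$, and put
\[
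\chi(x)=1-\min\{1,L^{-k-1}{\rm dist}(x,Y')\}^2 .
\]
Then $\chi=1$ on $Y$, $\chi=0$ outside $\mathcal U$, and $L^{2k+2}|\nabla\chi|^2\le4(1-\chi)$. Let $\mathcal D$ be the part of $\|\vp\|^2_{k+1,\mathcal U}$ with $|\alpha|\ge1$. We have
\[
\|\vp+\zeta\|^2_{k,Y}\le\int\chi|\vp|^2+2\,{\rm Re}\int\chi\vp^*\zeta+2L^{-2}\mathcal D+2\|\zeta\|^2_{k,\mathcal U}.
\]
Because $\hat\Pi(p)\le cp^2$,
\[
\E\,\Big|\int\chi\vp^*\zeta\Big|^2\le cL^{2k+2}\int|\nabla(\chi\vp)|^2\le c\Big(\mathcal D+\int_{\mathcal U}(1-\chi)|\vp|^2\Big).
\]

Separate the terms linear and quadratic in $\zeta$ by the Cauchy--Schwarz inequality. By (\ref{moment}), the quadratic terms contribute at most $2^{|\mathcal U|}$. The linear term adds to the exponent at most $4g_k^2$ times the last expression. For small $g$, the total exponent is therefore bounded by
\[
g_k\int\chi|\vp|^2+\frac{g_k}2\int_{\mathcal U}(1-\chi)|\vp|^2+g_k\Big(\frac12+\frac2{L^2}\Big)\mathcal D+\delta_k\|\vp\|^2_{k+1,\mathcal U}.
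\]
This is at most $g_{k+1}\|\vp\|^2_{k+1,\mathcal U}$, which proves (\ref{reg}).

\vskip 2mm
{\bf C. Extraction of local terms}
\vskip 2mm

Call $X$ small if $|X|\le R$. For small $X$, put
\[
\tilde K(\vp)=\E K(X,\vp+\zeta),\qquad\xi=\sqrt{g_k}\,\|\vp\|_{k,X},\qquad\xi'=\sqrt{g_k}\,\|\vp\|_{k+1,\bar X}.
\]
By (\ref{moment}), $|\tilde K|\le2K_*(X)e^{2\xi^2}$ for small $g$. Let $t_j(\vp)$ be the term of degree $j$ in the Taylor series of $\tilde K$ at zero. Cauchy's estimates on complex lines give
\be\label{cauchy}
|t_j|\le c_0K_*\xi^j\quad(j\le2),\qquad|\tilde K-t_0-t_1-t_2|\le c_0K_*\xi^3e^{2\xi^2}.
\ee
For $\xi\ge1/2$ the second bound follows from the triangle inequality.

On each $(k+1)$-block of $\bar X$, the Sobolev inequality bounds $|\partial^\alpha\vp|$, for $|\alpha|\le3$, by $c_0L^{-(k+1)(3/2+|\alpha|)}\|\vp\|_{k+1,\bar X}$. The terms with $|\alpha|\ge4$ gain $L^{-8}$ directly from the definition of the norms. Therefore
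\be\label{sob}
g_k\sum_{j\le|\alpha|\le5}L^{2k|\alpha|}\int_X|\partial^\alpha\vp|^2\le c_0|X|L^{-3-2j}\xi'^2\qquad(j=0,1,2).
\ee
In particular, $2\xi^2\le\xi'^2/2$ for large $L$.

Extend $t_1$ by orthogonal projection to the Hilbert space $\bigoplus_{B\subset X}H^5(B)$ with the norm $\|\cdot\|_{k,X}$. Write the extension as $\sum_Bt_{1,B}$. Let $x_B$ be the center of $B$, and let $\langle\cdot\rangle_B$ be the spatial average over $B$. For $B\subset X$, define
\[
F(X,B)=\frac{t_0}{|X|}+t_{1,B}\Big(\langle\vp\rangle_B+(x-x_B)\cdot\langle\nabla\vp\rangle_B\Big)+\frac{t_2(1)}{|X|}\langle\vp^2\rangle_B .
\]
For $X$ that are not small, put $F(X,B)=0$. By (\ref{cauchy}),
\be\label{Fbound}
|F(X,B)|\le c_0K_*(X)\big(1+\|\vp\|^2_{k,B}\big).
\ee

Put $F(B)=\sum_{X\supset B}F(X,B)$. By translation covariance, its coefficients do not depend on $B$. Since $\int_\Lm\nabla\vp=0$,
\[
\sum_BF(B)={\rm const}+\int_\Lm\Big(a_k'\vp+\frac{\sigma_k'}2\vp^2\Big).
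\]
From $\|1\|_{k,B}=L^{3k/2}$ and (\ref{cauchy}), we get $L^{3k/2}|a_k'|+|\sigma_k'|\le c_*\|K\|_k$. This fixes $c_*$.

We now estimate what the extraction leaves of each Taylor term.

By the Poincar\'e inequality and (\ref{sob}) with $j=2$, the linear term leaves at most $c_0K_*|X|^{1/2}L^{-7/2}\xi'$.

The quadratic term leaves $t_2(\vp)-t_2(1)\langle\vp^2\rangle_X$. This is always at most $c_0K_*|X|L^{-3}\xi'^2$. If $q=1$, any two points of $X$ are joined in $\bar X$ by a path of length at most $c_0R|X|L^k$. The Sobolev bound on $\nabla\vp$ and (\ref{sob}) then give
\[
\sqrt{g_k}\,\|\vp-\langle\vp\rangle_X\|_{k,X}\le c_0|X|^{3/2}RL^{-5/2}\xi' .
\]
Compare both $t_2(\vp)$ and $t_2(1)\langle\vp^2\rangle_X$ with $t_2(1)\langle\vp\rangle_X^2$. For $q=1$ this improves the bound to $c_0K_*|X|^3RL^{-4}\xi'^2$.

The remainder in (\ref{cauchy}) is at most $c_0K_*|X|^{3/2}L^{-9/2}\xi'^3e^{\xi'^2/2}$. Altogether, for small $X$,
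\be\label{rem}
\Big|\tilde K-\sum_{B\subset X}F(X,B)\Big|\le c_0K_*(X)|X|^3e^{\xi'^2}\times\begin{cases}L^{-7/2},&q=1,\\ L^{-3},&q>1.\end{cases}
\ee

\vskip 2mm
{\bf D. The new activity}
\vskip 2mm

Put
\[
J(B)=\cV_k(B,\vp+\zeta)-\E\,\cV_k(B,\vp+\zeta)-F(B),\qquad I(B)=e^{J(B)}-1+F(B),
\]
where $F$ is always evaluated at $\vp$. The expectation of $\cV_k(B,\vp+\zeta)$ differs from $\cV_k(B,\vp)$ by a constant. Hence, identically,
\[
e^{\cV_k(B,\vp+\zeta)}={\rm const}\cdot e^{\cV_k(B,\vp)+F(B)}\Big[1+I(B)-\sum_{X\supset B}F(X,B)\Big].
\]

Multiply the brackets over all $B$, multiply by $\cZ[K](\vp+\zeta)$, and expand. Each term is a product of items of three kinds:
\begin{itemize}
\item $K(X,\vp+\zeta)$, with support $X$;
\item $-F(X,B)$, with support $X$ and anchor $B$;
\item $I(B)$, with support and anchor $B$.
\end{itemize}
There are two constraints. The supports of the $K$-items do not touch, and each block is the anchor of at most one item.

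Join two items if the closures of their supports touch, and call the connected components groups. Both constraints act only within groups, and the expectation factorizes over groups. Define $K_{k+1}(\mathcal U,\vp)$ as the sum of the expectations of all groups whose closures have union $\mathcal U$. This is an activity on scale $k+1$, and the identity in Lemma 2 holds.

\vskip 2mm
{\bf E. Contraction}
\vskip 2mm

The groups consisting of a single $K$-item or a single $F$-item give
\[
\sum_{X:\,\bar X=\mathcal U}\Big[\E K(X,\vp+\zeta)-\sum_{B\subset X}F(X,B)\Big].
\]
Use (\ref{rem}) for small $X$, use (\ref{reg}) for the other $X$, and then apply (\ref{geom}). A given $(k+1)$-block lies in the closure of at most $27L^3$ blocks of scale $k$. So the norm of this contribution is at most
\[
c_0\left(L^{-1/2}+R^{-\eta}+L^3e^{-R/2}\right)\ep_k\le\frac{\ep_k}{16}.
\]
This fixes $L$. We then fix $g$ as required in steps B and C and in Section 5.

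For the other groups, put $\Phi_B=1+\|\vp\|_{k,B}^2+\|\zeta\|^2_{k,B}$. By (\ref{domain}) and (\ref{Fbound}), $|J(B)|+|F(B)|\le c\ep_k\Phi_B$. Take $\ep$ so small that $c\ep_k\le\delta_k/2$ for all $k$. Then
\[
|I(B)|\le c\,\frac{\ep_k}{\delta_k}\,e^{\delta_k\Phi_B},\qquad|F(X,B)|\le c\,\frac{K_*(X)}{\delta_k}\,e^{\delta_k\Phi_B},
\]
\[
|e^{J(B)}-1-J(B)|\le c\Big(\frac{\ep_k}{\delta_k}\Big)^2e^{\delta_k\Phi_B}.
\]
Since $\E I(B)=\E[e^{J(B)}-1-J(B)]$, estimate (\ref{reg}) shows that single $I$-items contribute at most $c(\ep_k/\delta_k)^2$ to the norm.

Consider a group of two or more items, with supports $Y_i$. Assign to the three kinds of items the weights $m_i=K_*(X)$, $cK_*(X)/\delta_k$ and $c\ep_k/\delta_k$, respectively. The anchors are distinct and the $K$-supports are disjoint. Therefore (\ref{reg}) bounds the expectation of the group by
\[
2^{|\mathcal U|}\,e^{g_{k+1}\|\vp\|^2_{k+1,\mathcal U}}\prod_im_i .
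\]
Moreover, $A(\mathcal U)2^{|\mathcal U|}\le\prod_iA(\bar Y_i)e^{|\bar Y_i|}$. By (\ref{geom}), for any $(k+1)$-block $B'$,
\[
\sum_{i:\,\bar Y_i\supset B'}m_iA(\bar Y_i)e^{2|\bar Y_i|}\le c\,\frac{\ep_k}{\delta_k}.
\]
Apply (\ref{treesum}) with the sizes $|\bar Y_i|$ and with the indicator of touching as the kernel. These groups then also contribute at most $c(\ep_k/\delta_k)^2$.

Finally, $(\ep_k/\delta_k)^2\le4\ep g^{-2}\ep_k$. For small $\ep$ we obtain
\[
\|K_{k+1}\|_{k+1}\le\frac{\ep_k}{16}+\frac{\ep_k}{16}=\ep_{k+1},
\]
and Lemma 2 is proved. $\Box$

\section{Convergence of the iterative procedure}

{\bf A. Absence of zeros}
\vskip 2mm

Fix $z$ and $\lambda$ as in Lemma 1. Regard the pairs $(a_k,\sigma_k)$, $0\le k<N$, as independent variables in the compact convex set (\ref{domain}). The number $\sigma_0$ determines the fields $\zeta_k$. Lemma 2 then successively determines all the $K_k$, $a_k'$ and $\sigma_k'$. The map
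\[
(a_k,\sigma_k)\ \longmapsto\ -\sum_{j=k}^{N-1}(a_j',\sigma_j')
\]
sends this set into itself, because $\sum_{j\ge k}\ep_j\le2\ep_k$.

The map is continuous. To see this, realize the fields by applying the square roots of their covariance matrices to fixed white noises. They then depend continuously on $\sigma_0$ in mean square in $H^5$. There are finitely many steps and polymers, and (\ref{moment}) makes the integrands uniformly integrable. By induction, each $K_k(X,\vp)$ is jointly continuous in $\vp$ and the parameters. By Cauchy's formula and (\ref{cauchy}), the coefficients of $F$ are continuous too.

Brouwer's theorem gives a fixed point. At this point $a_{k+1}=a_k+a_k'$ and $\sigma_{k+1}=\sigma_k+\sigma_k'$, with $a_N=\sigma_N=0$. We can therefore integrate successively over $\zeta_1,\dots,\zeta_N$ in (\ref{start}). The only $N$-polymer is $\Lm$, so
\[
\mathcal N\,Z(z,\lambda)=\mathcal N_0\cdots\mathcal N_{N-1}\,\big[1+K_N(\Lm,0)\big],\qquad|K_N(\Lm,0)|\le\ep_N<1 .
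\]
Hence $Z(z,\lambda)\ne0$ throughout the bidisc of Lemma 1.

In that bidisc, $\ln Z(z,\lambda)$ is analytic, vanishes at the origin, and has real part at most $\ep|\Lm|$. The Borel--Carath\'eodory inequality on complex lines through the origin gives
\[
|\ln Z(z,\lambda)|\le2\ep|\Lm|\qquad(|z|\le z_0,\ |\lambda|Q\le\lambda_0).
\]
Cauchy's estimate in $\lambda$ and (\ref{source}) give $|\cG_\Lm|\le2\ep Q/\lambda_0$. This proves part (i).

\vskip 2mm
{\bf B. Removal of the box and of the screening}
\vskip 2mm

By Mayer's combinatorial identity, the coefficient of $z^n$ in $\cG_\Lm$ is given by (\ref{coef}) on the torus, with the sum taken over all connected graphs. The same holds for $|\Lm|^{-1}\ln Z$. At fixed $n$ there are finitely many graphs, and the durations are bounded. All the energies $h$ are thus bounded below.

Suppose that a dipolar line is a bridge. Translate together all the trajectories on the side not containing $\gamma_0$. Integration over this translation produces $\int_\Lm D_\Lm=0$. Only admissible graphs therefore survive.

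Let $\Delta$ be one plus the sum of the diameters of $\gamma$ and $\gamma'$, and let $r=|y-y'|$. At least one of these trajectories is a loop, which has the same number of particles at all times. For $r\ge4\Delta$, the bounds (\ref{v}) and (\ref{Dbounds}) then give
\[
h(\gamma,\gamma')=-f_D+O(\Delta r^{-3-2\eta}),\qquad h(\gamma,\gamma')=O(r^{-3}).
\]
For smaller $r$, both kinds of lines are bounded. Consequently, uniformly in $\ell$ and $\kappa$,
\[
|f_D|\le c_n(1+r)^{-3},\qquad|f_c|\le c_n\Delta^4(1+r)^{-3-2\eta}.
\]
By Appendix B, all moments of the diameters are uniformly bounded.

If an admissible graph has no dipolar lines, any spanning tree gives an integrable bound. Suppose that it has $j\ge1$ dipolar lines. For each of them, choose a spanning tree that avoids it. Call these trees $T_1,\dots,T_j$, and put $\eta'=\min\{2\eta,3/j\}$. Each dipolar line belongs to at most $j-1$ of the trees, and $(3+\eta')(j-1)/j\le3$. The product of the decaying factors is therefore at most
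\[
\prod_{i=1}^j\prod_{e\in T_i}(1+r_e)^{-(3+\eta')/j}\le\frac1j\sum_{i=1}^j\prod_{e\in T_i}(1+r_e)^{-3-\eta'} .
\]
The right-hand side is integrable over the relative positions. The same estimate holds in $\mathbb R^3$, so $g_n$ and $b_n$ are absolutely convergent.

These estimates also show that the regions in which a diameter or a relative distance is large contribute uniformly little. On the remaining bounded region, for large $\ell$, the integral coincides with the one in $\mathbb R^3$ with $D_\Lm$ in place of $D$. Since $D_\Lm\to D$ locally uniformly, the coefficients tend to $g_n$ and $b_n$. The same argument gives the limit $\ell\to\infty$ at fixed $\kappa$. At fixed $\ell$, it gives continuity at $\kappa=0$.

By part (i) and Cauchy's estimates, the coefficients of $\cG_\Lm$ are bounded by $cQz_0^{-n}$, and those of $|\Lm|^{-1}\ln Z$ by $cz_0^{-n}$. We may therefore pass to the limit term by term. This proves parts (ii) and (iii). $\Box$

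\section{Examples and observable quantities}

{\bf A. Polarized dipoles}
\vskip 2mm

Identical dipoles of moment $d_0$, aligned with a fixed axis, correspond to $\Omega=d_0^2(1-3\cos^2\vartheta)$. For dipolar hard spheres, take the diameter as the unit of length. Then $v=+\infty$ for $|x|<1$, and $v=0$ otherwise. For the potential
\[
V(x)=\frac{C_{12}}{|x|^{12}}-\frac{C_6}{|x|^6}+d_0^2\,\frac{1-3\cos^2\vartheta}{|x|^3}\qquad(C_{12}>0),
\]
the difference $v=V-D$ satisfies (\ref{v}) with $\eta=1/2$. The theorem applies to both models for every $d_0$ and every $T>0$.

The condition $\int\Omega=0$ cannot be dropped. Without it, the dipolar bridge contributes $-(\beta/2)(m/2\pi\beta)^3\int D_\kappa$ to the second coefficient of the screened gas. This diverges as $\ln(1/\kappa)$, while the other contributions stay bounded, so part (i) fails.

\vskip 2mm
{\bf B. Equation of state}
\vskip 2mm

The density is $\rho=\sum_nnb_nz^n$, with $b_1=(m/2\pi\beta)^{3/2}\ne0$. By the inverse function theorem, the pressure is analytic in $\rho$ near zero. Thus the virial series of the unscreened dipolar Bose or Fermi gas has a positive radius of convergence.

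\vskip 2mm
{\bf C. Density matrix}
\vskip 2mm

Setting $\tau=\beta$ in (\ref{G}) gives
\[
|\langle\psi^\dagger(0)\psi(x)\rangle|\le cz\,e^{-|x|}\qquad(0<z\le z_0),
\]
uniformly in $\ell$ and $\kappa$. The one-particle density matrix decays exponentially, although the potential decays only as $|x|^{-3}$.

\vskip 2mm
{\bf D. Self-energy}
\vskip 2mm

Let $0<z<z_0$. Let $\hat G_n(p,\omega)$ and $\hat G(p,\omega)$ be the integrals of $z^{\tau/\beta}\cG_n$ and $z^{\tau/\beta}\cG$ against $e^{i\omega\tau-ip\cdot x}$, where $\omega$ is a Matsubara frequency. Since $Q$ is integrable over $x$ and $\tau$, estimate (\ref{rate}) shows that $\hat G_n\to\hat G$ geometrically, uniformly in $p$ and $\omega$. Hence the approximations
\[
\Sigma_n(p,\omega)=\hat G_n(p,\omega)^{-1}+i\omega-\frac{p^2}{2m}+\mu
\]
converge geometrically to the exact self-energy wherever the latter is defined, that is, wherever $\hat G\ne0$.

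\section{Conclusion}

An iterative procedure has been constructed for Bose and Fermi gases with a nonintegrable core and an unscreened tail of dipolar type. Its steps are finite without any smoothing function, because the core stays in the exponent and dipolar bridges cancel. At small fugacity it converges geometrically to the exact Green function. Screened potentials lead to the same limit when the screening is removed.

The radius $z_0$ depends on the temperature and on the potential, and it has not been optimized or evaluated. The condensed phase, nonequilibrium states, and the shape dependence of polarized samples with free boundaries are outside the scope of the theorem.

\section*{Appendix A}

Two standard facts about trees are used. The first is the tree inequality of Brydges, Battle and Federbush, in the form of Proposition 6.1(b) of \cite{PU}. Let $u_{ij}$ be real and finite, and let $s_i\ge0$. Suppose that $\sum_{i<j,\ i,j\in I}u_{ij}\ge-\sum_{i\in I}s_i$ for every subset $I$ of the indices. Then
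\be\label{treegraph}
\Big|\sum_{\text{connected graphs}}\ \prod_{ij}(e^{-u_{ij}}-1)\Big|\le e^{\sum_is_i}\sum_{\text{trees}}\ \prod_{ij}|u_{ij}| .
\ee

For the second, let $\mathfrak m$ be a positive measure on objects with sizes $|i|\ge1$. Let $t\ge0$ be a symmetric kernel such that $\int t(i,j)e^{|j|}\mathfrak m(dj)\le\theta|i|$, with $\theta\le1$. Then
\be\label{treesum}
\sum_{r\ge1}\frac1{r!}\int\prod_{a=1}^r\mathfrak m(di_a)\sum_{\text{trees on }\{0,\dots,r\}}\ \prod_{ab}t(i_a,i_b)\le e^{\theta|i_0|}-1\le\theta e^{|i_0|}.
\ee
To prove this, let $S_n(i_0)$ be one plus the sum over trees of height at most $n$, rooted at $0$. Then $S_0=1$ and $S_{n+1}(i)=\exp\int t(i,j)S_n(j)\mathfrak m(dj)$. By induction, $S_n(i)\le e^{\theta|i|}$ for all $n$.

\section*{Appendix B}

We show that, for every $a>0$,
\be\label{bridge}
\int W^t_{0,x}(d\gamma)\,e^{a|\gamma|}\le c_a(1+t^{-3/2})\,e^{c_at-|x|}.
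\ee

Stop a Brownian path each time it has moved a unit distance from the previous stopping point. Let $n_t$ be the number of stops up to time $t$, and let $T_1$ be the first stopping time. Then
\[
{\rm Prob}(n_t\ge j)\le e^{ut}\big(\E e^{-uT_1}\big)^j ,
\]
and $\E e^{-uT_1}\to0$ as $u\to\infty$. Hence $\E e^{an_t}\le c_ae^{c_at}$. The size of the path is at most $c(1+t/\beta+n_t)$.

Split a bridge at time $t/2$ and apply the Cauchy--Schwarz inequality to its two halves. The measure of each half, with the second one reversed in time, is at most $c(1+t^{-3/2})$ times the Wiener measure. This gives (\ref{bridge}) without the factor $e^{-|x|}$. That factor is obtained by increasing $a$, since $|x|\le\sqrt3\,|\gamma|$.

For $t=\tau\le\beta$, the total mass of $W^\tau_{0,x}$ is at most $c\tau^{-3/2}e^{-m|x|^2/2\tau}$. Another application of the Cauchy--Schwarz inequality gives
\[
\int W^\tau_{0,x}(d\gamma)\,e^{a|\gamma|}\le c_a\tau^{-3/2}e^{-m|x|^2/4\tau}.
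\]

By translation invariance, the condition that a trajectory visits a given block can be replaced by the condition that it starts there, at the cost of a factor $|X(\gamma)|\le e^{|\gamma|}$. Summing over the durations, we obtain, for sufficiently small $|z|$,
\[
\int_{X(\gamma)\supset B}e^{a|\gamma|}\,|\nu|(d\gamma)\le c_a\big(|z|+|\lambda|Q(x,\tau)\big).
\]

\end{document}
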